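\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}

\title{Bounded Twin-Width Does Not Give Near-Linear Universal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A universal graph for a family $\cF$ contains every $n$-vertex member of $\cF$ as an induced subgraph. Every proper minor-closed family has universal graphs with $n^{1+o(1)}$ vertices, or equivalently, adjacency labels of $(1+o(1))\log n$ bits. Bonnet, Geniet, Kim, Thomass\'e and Watrigant proposed that the same holds for every family of bounded twin-width.

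We show that this fails already for cographs, which have twin-width $0$. Moreover, no single exponent serves all families of bounded twin-width: we determine the optimal label length for graphs of clique-width at most $k$ to be $\Theta(k\log(2n/k))$. The same argument gives proper permutation classes whose superpatterns must have length $n^{2-\epsilon}$.
\end{abstract}

\section{Introduction}

Adjacency labels were introduced by Muller~\cite{Mul88} and by Kannan, Naor and Rudich~\cite{KNR92} as a way of storing a graph locally. A \emph{labeling scheme} of length $w(n)$ for a family $\cF$ gives distinct $w(n)$-bit labels to the vertices of each $n$-vertex graph in $\cF$, in such a way that one fixed decoder can read off the adjacency of two vertices from their labels. A graph $U$ is \emph{universal} for the $n$-vertex members of $\cF$ if each of them is an induced subgraph of $U$. The two notions are equivalent, as one sees by regarding the labels as the vertices of $U$ and the decoder as its adjacency relation. Hence, if $u_\cF(n)$ is the least number of vertices of such a graph $U$, the optimal label length is $\lceil\log u_\cF(n)\rceil$. Logarithms are to base $2$, and $[n]=\{1,\dots,n\}$.

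Clearly $u_\cF(n)\ge n$, and we call universal graphs with $n^{1+o(1)}$ vertices \emph{near-linear}. They exist for forests~\cite{ADK17}, for graphs of bounded treewidth~\cite{GL07}, for planar graphs~\cite{DEG21}, and, by a recent theorem, for every proper minor-closed family~\cite{DGJ26}.

All these families have bounded twin-width~\cite{BKTW22}. Call two disjoint vertex sets \emph{homogeneous} if either all or none of the pairs between them are edges. A graph has \emph{twin-width} at most $t$ if one can pass from the partition into singletons to the partition with one part, merging two parts at a time, so that at every moment each part is homogeneous with all but at most $t$ of the other parts. A graph has \emph{clique-width} at most $k$ if it can be built from single vertices with colors in $[k]$ by three operations: taking a disjoint union, recoloring a color class, and adding all edges between two distinct color classes. Bounded clique-width implies bounded twin-width~\cite{BKTW22}.

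\begin{example}\label{ex:cographs}
Cographs are the graphs built from single vertices by disjoint unions and complete joins. They have twin-width $0$ and clique-width at most $2$. Every cograph is the inversion graph of a permutation, so we may label a vertex by its position and its value. This gives universal graphs with $O(n^2)$ vertices.
\end{example}

Bonnet, Geniet, Kim, Thomass\'e and Watrigant~\cite{BGK22} proved that graphs of twin-width at most $t$ have labels of length $2^{2^{O(t)}}\log n$. They also proved that every family of bounded twin-width is \emph{small}, meaning that it has at most $n!\,c^n$ members on the vertex set $[n]$ for some constant $c$. A graph with $u$ vertices represents at most $u^n$ graphs on $[n]$, and for a small family this count cannot give more than a linear lower bound on $u$. They proposed that the count is nearly tight.

\begin{conjecture}[\cite{BGK22}]\label{conj:tww}
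Every graph family of bounded twin-width has near-linear universal graphs. Equivalently, it has a labeling scheme of length $(1+o(1))\log n$.
\end{conjecture}

The first hereditary families for which the count is far from tight were found by Hatami and Hatami~\cite{HH22} in their refutation of the Implicit Graph Conjecture. Building on their method, Bonnet, Duron, Sylvester, Zamaraev and Zhukovskii~\cite{BDS24} constructed, for every $s$, a small family without universal graphs of size $n^s$. In the other direction, all hereditary small families have labels of length $O(\log^2 n)$~\cite{SZZ26}. The families of~\cite{BDS24} have unbounded twin-width, so they leave Conjecture~\ref{conj:tww} open. For clique-width at most $k$, labels of length $O(k\log k\log n)$ are known~\cite{CV03,Spi03}, and we know of no earlier lower bound in which the coefficient of $\log n$ exceeds $1$.

We disprove Conjecture~\ref{conj:tww}, and for clique-width we find the optimal label length up to an absolute constant factor.

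\begin{theorem}[Main Theorem]\label{thm:main}
Let $p\ge1$ and $n\ge 2p$. Every universal graph for the $n$-vertex graphs that have both twin-width at most $2p-1$ and clique-width at most $2p$ has at least
\[
\left(\frac{n}{2p}\right)^{p/2}
\]
vertices. Furthermore, uniformly for $n\ge k\ge2$, the optimal label length for $n$-vertex graphs of clique-width at most $k$ is $\Theta(k\log(2n/k))$.
\end{theorem}

Thus clique-width behaves differently from treewidth, which affects only the lower-order term of the label length. Theorem~\ref{thm:main} gives a superlinear bound from twin-width $5$ onwards. A separate argument shows that the conjecture fails at every value of the twin-width.

\begin{theorem}\label{thm:cographs}
There is a constant $c>0$ such that every universal graph for the $n$-vertex cographs has $\Omega(n^{1+c})$ vertices.
\end{theorem}

Our method also applies to permutations. An \emph{$n$-superpattern} for a permutation class $\cC$ is a permutation, not necessarily in $\cC$, that contains every member of $\cC$ of length $n$ as a pattern. Length $n^2$ always suffices. Bannister, Cheng, Devanny and Eppstein~\cite{BCDE14} found near-linear superpatterns for every proper subclass of the $213$-avoiding permutations. We show that this does not extend to all proper classes. A permutation is \emph{simple} if no interval of positions, other than a single position or all of them, is mapped onto an interval of values. Simple permutations exist in every length at least $4$.

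\begin{theorem}\label{thm:perm}
If $\sigma$ is a simple permutation of length $b+1\ge4$, then every $n$-superpattern for the $\sigma$-avoiding permutations has length $\Omega_b(n^{2-3/\log b})$. Every $n$-superpattern for the separable permutations, which are those avoiding $2413$ and $3142$, has length $\Omega(n^{7/6})$.
\end{theorem}

\paragraph{Proof overview.}
Hatami and Hatami~\cite{HH22} beat the naive count by asking how many \emph{collections} of graphs one universal graph can represent, and they choose the graphs so that the resulting hereditary family stays tame. Their comparison needs graphs that carry much more than $\log n$ bits per vertex, and a small family has no such graphs.

We instead apply the naive count to pieces of constant size, once at each of about $\log n$ scales. Our graphs are described by a binary tree with an arbitrary $p\times p$ matrix at each internal node. This keeps both widths at most $2p$. The $2p$ labels of a suitable set of vertices determine the matrix at the root, so each label pays $p/2$ bits for it. The difficulty is to show that a label pays again at every level, although the upper levels contain very few matrices.

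Collections overcome this. Once the matrix at the root is fixed, we overlay the two subtrees and regard them as a collection of two structures on one vertex set, labeled by pairs of labels. At the next level we have a collection of four, and so on. The labels double in length at each step, but so does the number of matrices that they must determine. This overlaying recursion is due to Gavoille, Peleg, P\'erennes and Raz~\cite{GPPR04}, who used it for distance labels in trees. Lemma~\ref{lem:collections} is a general form of their argument, and what is new here is its use for the problems above.

For cographs the pieces are too few for this count to succeed. Instead we exhibit a collection of polynomially many cographs, indexed by a deletion code, no two of which have a large common induced subgraph. Their copies in a universal graph must then be almost disjoint. Collections with small pairwise overlaps are a standard source of linear lower bounds; see, for example,~\cite{GJ25}.

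\section{Preliminary lemmas}

Let $\Sigma$ be a finite alphabet. A \emph{$\Sigma$-structure} on a set $V$ is a map $A$ from the ordered pairs of distinct elements of $V$ to $\Sigma$. A \emph{host} over $\Sigma$ is a finite set $L$ with a decoder $\delta:L\times L\to\Sigma$. It \emph{represents} $A$ if there is a map $\phi:V\to L$, not necessarily injective, such that $\delta(\phi(x),\phi(y))=A(x,y)$ for all $x\ne y$. We regard an ordered collection $(A_1,\dots,A_r)$ of $\Sigma$-structures on the same set as a single $\Sigma^r$-structure. A host for the collection thus has a decoder with values in $\Sigma^r$ and uses one map $\phi$ for all $r$ structures.

Fix $b\ge2$ and a nonempty set $\cX$ of $\Sigma$-structures on $[b]$. We define sets $\cX^{(h)}$ of structures on $[b]^h$. The set $\cX^{(0)}$ consists of the unique structure on one point. For $h\ge1$, the members of $\cX^{(h)}$ are the substitutions $F[A_1,\dots,A_b]$ with $F\in\cX$ and $A_1,\dots,A_b\in\cX^{(h-1)}$, where
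\[
F[A_1,\dots,A_b]\big((i,x),(j,y)\big)=
\begin{cases}
F(i,j)&\text{if }i\ne j,\\
A_i(x,y)&\text{if }i=j.
\end{cases}
\]
Equivalently, we choose $F_v\in\cX$ for every word $v$ of length less than $h$, and a pair of words beginning with $vi$ and $vj$, where $i\neq j$, receives the symbol $F_v(i,j)$.

\begin{lemma}\label{lem:collections}
Let $h\ge0$ and $r\ge1$. If a host $(L,\delta)$ over $\Sigma^r$ represents every collection of $r$ members of $\cX^{(h)}$, then $|L|\ge|\cX|^{rh/b}$.
\end{lemma}

\begin{proof}
We use induction on $h$, for all $r$ at once. For $h=0$ the statement is that $L$ is nonempty. Let $h\ge1$. For a collection $\mathbf F=(F_1,\dots,F_r)\in\cX^r$, put
\[
L_{\mathbf F}=\big\{(\ell_1,\dots,\ell_b)\in L^b:\ \delta(\ell_i,\ell_j)=(F_1(i,j),\dots,F_r(i,j))\text{ for all }i\ne j\big\}.
\]
A tuple in $L_{\mathbf F}$ determines $\mathbf F$, so these $|\cX|^r$ sets are pairwise disjoint. We make $L_{\mathbf F}$ a host over $\Sigma^{rb}$ by decoding coordinatewise:
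\[
\delta'(\ell,\ell')=\big(\delta(\ell_1,\ell'_1),\dots,\delta(\ell_b,\ell'_b)\big).
\]

Consider any collection $(A_{s,i})_{s\in[r],\,i\in[b]}$ of $rb$ members of $\cX^{(h-1)}$. The $r$ structures $F_s[A_{s,1},\dots,A_{s,b}]$ lie in $\cX^{(h)}$, so some map $\phi:[b]^h\to L$ represents their collection. For $x\in[b]^{h-1}$, set
\[
\phi'(x)=\big(\phi(1,x),\dots,\phi(b,x)\big).
\]
Then $\phi'(x)\in L_{\mathbf F}$, and for $x\ne y$ the $(s,i)$ coordinate of $\delta'(\phi'(x),\phi'(y))$ is $A_{s,i}(x,y)$. Hence $(L_{\mathbf F},\delta')$ represents every collection of $rb$ members of $\cX^{(h-1)}$. The induction hypothesis gives $|L_{\mathbf F}|\ge|\cX|^{r(h-1)}$, and therefore
\[
|L|^b\ge\sum_{\mathbf F\in\cX^r}|L_{\mathbf F}|\ge|\cX|^{r}\cdot|\cX|^{r(h-1)}=|\cX|^{rh}.\qedhere
\]
\end{proof}

The next two lemmas are needed only for cographs. Let $D$ be a positive multiple of $20$ and let $Q=2^{360}$. A word $a\in\{1,2\}^D$ is \emph{balanced} if half of its letters are $1$. For such a word, let $G_a$ be the graph on
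\[
[Q^{a_1}]\times\dots\times[Q^{a_D}]
\]
in which two distinct vertices are adjacent if and only if the first coordinate where they differ has odd index. It is built by alternating disjoint unions and complete joins, so it is a cograph. Its number of vertices is $n_D=Q^{3D/2}=2^{540D}$.

\begin{lemma}\label{lem:overlap}
Let $a$ and $a'$ be balanced. If $G_a$ and $G_{a'}$ have a common induced subgraph with more than $2^{-D}n_D$ vertices, then $a$ and $a'$ have a common subsequence of length $19D/20$.
\end{lemma}

\begin{proof}
Let $H$ be the common induced subgraph. Each vertex of $H$ has one string of coordinates in $G_a$ and another in $G_{a'}$. For $C\subseteq V(H)$ with $|C|\ge2$, let $i(C)$ be the first $G_a$-coordinate that is not constant on $C$, and let $j(C)$ be the first such $G_{a'}$-coordinate. For a singleton $C$, put $i(C)=j(C)=D+1$.

Suppose that $|C|\ge2$. If $i(C)$ is even then $H[C]$ is disconnected, and if $i(C)$ is odd then the complement of $H[C]$ is disconnected. The same holds for $j(C)$. A graph and its complement cannot both be disconnected, so $i(C)$ and $j(C)$ have the same parity. Define the \emph{pieces} of $C$ to be the components of $H[C]$ in the even case, and the components of its complement in the odd case. For $1\le i<i'\le D+1$, write
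\[
A(i,i')=\sum_{\substack{i\le t<i'\\ t\equiv i\ (\mathrm{mod}\ 2)}}a_t,
\]
and define $A'(j,j')$ in the same way from $a'$.

We claim that every piece $P$ of $C$ has $i(P)>i(C)$, and that for each $i'$ at most $Q^{A(i(C),i')}$ pieces have $i(P)=i'$. We treat the case where $i=i(C)$ is even. The odd case follows by exchanging edges and non-edges. Vertices of $C$ that differ in coordinate $i$ are non-adjacent, so this coordinate is constant on each piece and $i(P)>i$.

Now let $P\neq P'$ be pieces with $i(P)=i(P')=i'$. Each has a constant prefix of length $i'-1$, and we show that the two prefixes differ. This is clear if $i'=D+1$. Otherwise $P$ is connected and has at least two vertices, so $i'$ is odd. Since $P$ takes at least two values in coordinate $i'$, any vertex outside $P$ with the same prefix would first differ from some vertex of $P$ in coordinate $i'$, and would be adjacent to it. Hence the prefixes differ. As there are no edges between $P$ and $P'$, they first differ in an even coordinate, and this coordinate is at least $i$. The pieces with $i(P)=i'$ are therefore distinguished by their even coordinates in $[i,i')$, which proves the claim. The same claim holds for $j$ and $A'$.

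Every vertex $z$ of $H$ determines a chain $V(H)=C_0\supset C_1\supset\dots\supset C_m=\{z\}$ in which each set is a piece of the preceding one. Put $i_s=i(C_s)$ and $j_s=j(C_s)$, and call the pair of sequences
\[
i_0<\dots<i_m=D+1,\qquad j_0<\dots<j_m=D+1
\]
the \emph{type} of $z$. A type is determined by two subsets of $[D]$, so there are at most $4^D$ types. Write $A_s=A(i_s,i_{s+1})$ and $A'_s=A'(j_s,j_{s+1})$ for $0\le s<m$. Applying the claim at each step of the chain shows that at most $\prod_sQ^{\min(A_s,A'_s)}$ vertices have a given type. Some type has more than $8^{-D}n_D$ vertices. With $\eta=D/120$ we have $8^D=Q^\eta$, so for this type
\begin{equation}\label{eq:loss}
\frac{3D}{2}-\sum_{s}\min(A_s,A'_s)<\eta.
\end{equation}

Call a position of $a$ \emph{unused} if it occurs in none of the sums $A_s$, and likewise for $a'$. The letters of $a$ are at least $1$ and add up to $3D/2$. Hence the left side of~\eqref{eq:loss} is at least the number of unused positions of $a$ plus the number of $s$ with $A_s>A'_s$. The symmetric statement holds for $a'$. So each word has fewer than $\eta$ unused positions, and fewer than $2\eta$ values of $s$ have $A_s\ne A'_s$.

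All positions before $i_0$ are unused, and an interval $[i_s,i_{s+1})$ of length $\lambda\ge2$ contains $\lfloor\lambda/2\rfloor\ge\lambda/3$ unused positions. Thus at least $D-3\eta$ values of $s$ satisfy $i_{s+1}=i_s+1$. Fewer than $\eta$ of them have $j_{s+1}>j_s+1$, since each such $s$ gives an unused position of $a'$. Fewer than $2\eta$ of them have $A_s\neq A'_s$. For each of the remaining values of $s$ we get $a_{i_s}=A_s=A'_s=a'_{j_s}$. There are at least $D-6\eta=19D/20$ such values, and they give the common subsequence.
\end{proof}

The last lemma is the usual greedy construction of codes for Levenshtein's deletion distance~\cite{Lev66}.

\begin{lemma}\label{lem:code}
For all sufficiently large multiples $D$ of $20$, there is a set $\cM$ of $\lceil2^{D/3}\rceil$ balanced words, no two of which have a common subsequence of length $19D/20$.
\end{lemma}

\begin{proof}
A word that shares such a subsequence with a given word $a$ is specified by the positions deleted from $a$, the positions inserted, and the inserted letters. Using $\binom{D}{D/20}\le2^{0.29D}$, the number of these words is at most
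\[
\binom{D}{D/20}^2\,2^{D/20}\le2^{0.63D}.
\]
There are at least $2^D/(D+1)$ balanced words. Choosing greedily gives at least $2^{0.37D}/(D+1)$ words, which is enough for large $D$.
\end{proof}

\section{Existence of counter-examples}

We begin with Theorem~\ref{thm:main}. Take $b=2$, and let $\Sigma$ be the set of $p\times p$ matrices with entries in $\{0,1\}$. Let $\cX$ consist of all structures $F$ on $[2]$ with $F(2,1)=F(1,2)^{\mathsf T}$, so that $|\cX|=2^{p^2}$. To each $A\in\cX^{(h)}$ we associate a graph $G(A)$ on $[2]^h\times[p]$. The vertices $(x,i)$ and $(y,j)$ are adjacent if and only if $x\ne y$ and the $(i,j)$ entry of $A(x,y)$ is $1$. This relation is symmetric because $A(y,x)=A(x,y)^{\mathsf T}$. The construction is an instance of the node label controlled graphs of Wanke~\cite{Wan94}. We first check that it stays within the required family.

\begin{claim}\label{claim:width}
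Every graph $G(A)$ has clique-width at most $2p$ and twin-width at most $2p-1$.
\end{claim}

\begin{proof}
For clique-width, we build $G(A)$ by induction on $h$ so that $(x,i)$ ends with color $i$. For $h=0$ the graph consists of $p$ isolated vertices. If $A=F[A_1,A_2]$, build $G(A_1)$ and $G(A_2)$, change each color $j$ to $p+j$ in $G(A_2)$, and take the disjoint union. Join colors $i$ and $p+j$ whenever the $(i,j)$ entry of $F(1,2)$ is $1$. Finally, change each color $p+j$ back to $j$.

For twin-width, let $P_{v,i}$ be the set of vertices $(x,i)$ such that the word $v$ is a prefix of $x$. If neither of $v$ and $v'$ is a prefix of the other, then $P_{v,i}$ and $P_{v',j}$ are homogeneous. Start with the singletons $P_{x,i}$ for $x\in[2]^h$, and process the shorter words $v$ in order of decreasing length. At $v$, merge $P_{v1,i}$ with $P_{v2,i}$ for $i=1,\dots,p$ in turn. At every moment the parts fall into groups of at most $2p$, such that parts in different groups are homogeneous. At the end $p$ parts remain, and we merge them in any order.
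\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h=\lfloor\log(n/p)\rfloor\ge1$, and let $U$ be a universal graph as in the theorem, with $u$ vertices. Adding isolated vertices does not increase either width. So by Claim~\ref{claim:width}, every $G(A)$ with $A\in\cX^{(h)}$ has an induced embedding $\pi_A$ into $U$.

Let $L=V(U)^p$. For $y,z\in L$, let $\delta(y,z)$ be the matrix whose $(i,j)$ entry is $1$ exactly when $y_i$ and $z_j$ are adjacent in $U$. The map
\[
x\mapsto\big(\pi_A(x,1),\dots,\pi_A(x,p)\big)
\]
shows that $(L,\delta)$ represents $A$. Lemma~\ref{lem:collections} with $r=1$ gives $u^p\ge2^{p^2h/2}$. Since $2^h>n/(2p)$, we obtain
\[
u\ge2^{ph/2}\ge\left(\frac n{2p}\right)^{p/2}.
\]
Given $n\ge k\ge2$, take $p=\lfloor k/2\rfloor$. Then $p\ge k/3$ and $h\ge\frac12\log(n/p)\ge\frac12\log(2n/k)$. Labels for clique-width at most $k$ therefore have length at least $ph/2\ge\frac1{12}k\log(2n/k)$.

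The matching upper bound is the standard recursion on balanced cuts, which we include for completeness. Consider a construction with $k$ colors of a graph with $m\ge2$ vertices, and take a minimal subexpression with at least $m/3$ vertices. It is either a single vertex or a union of two graphs with fewer than $m/3$ vertices each. If $X$ is its vertex set and $Y$ is the complement of $X$, then $|X|,|Y|\le2m/3$. Vertices of $X$ that have the same color at this stage have the same neighbors in $Y$ in the final graph. Give each vertex of $X$ the bit $0$ followed by the $k$-bit indicator vector of its color. Give each vertex of $Y$ the bit $1$ followed by $k$ bits that record its adjacency to the color classes of $X$. These strings decide all pairs across the cut.

Induced subgraphs again have clique-width at most $k$, so we can repeat this inside both parts. We do so for $\lceil\log_{3/2}(n/k)\rceil$ rounds, padding with zeros for parts that are already singletons. Every remaining part has at most $k$ vertices. Append to each label the index of the vertex in its final part and its adjacency row within that part. The decoder uses the first round that separates the two vertices, or the appended data if there is no such round. The labels are distinct and have length at most
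\[
(k+1)\lceil\log_{3/2}(n/k)\rceil+k+\lceil\log k\rceil=O(k\log(2n/k)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cographs}]
Let $D$ be the largest multiple of $20$ with $n_D\le n$, and assume that $n$ is large. Then $n_D=\Omega(n)$. Let $\cM$ be given by Lemma~\ref{lem:code}, and put $K=|\cM|$. A universal graph $U$ for the $n$-vertex cographs contains an induced copy of $G_a$ for each $a\in\cM$. The intersection of two of these copies is a common induced subgraph, so by Lemma~\ref{lem:overlap} it has at most $2^{-D}n_D$ vertices. Since $K-1\le2^D$, inclusion--exclusion gives
\[
|V(U)|\ge Kn_D-\binom K2\,2^{-D}n_D\ge\frac{Kn_D}2\ge\frac12\,n_D^{\,1+1/1620}.
\]
The theorem follows with $c=1/1620$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
View a permutation as a set with two linear orders, by position and by value. This is a structure in which the symbol of a pair records the outcomes of the two comparisons. Substitution of structures then corresponds to replacing each entry of a permutation by a block, consecutive in both orders, that forms another permutation.

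Let $\cC$ be the class of permutations avoiding a given set of simple permutations of length at least $4$. This class is closed under substitution~\cite{AA05}. Indeed, an occurrence of a simple permutation in a substitution either lies within one block or meets every block at most once. Let $\cC_b$ be the set of members of $\cC$ of length $b$, and let $\cX$ be the set of pairs of linear orders on $[b]$ that form a member of $\cC_b$. Then $|\cX|=b!\,|\cC_b|$, and every structure in $\cX^{(h)}$ is a member of $\cC$ of length $b^h$.

Take $h=\lfloor\log_b n\rfloor$. Every member of $\cC$ of length $b^h$ extends to a member of length $n$, by substituting an increasing block for one entry. So an $n$-superpattern for $\cC$, with its decoder defined arbitrarily on the diagonal, represents all of $\cX^{(h)}$. By Lemma~\ref{lem:collections}, its length is at least
\[
\big(b!\,|\cC_b|\big)^{h/b}.
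\]
If $\cC$ avoids one simple permutation of length $b+1$, then $|\cC_b|=b!\ge(b/e)^b$. The bound is then at least
\[
(b/e)^{2h}\ge(b^h)^{2-3/\log b}=\Omega_b\big(n^{2-3/\log b}\big).
\]
The permutations $2413$ and $3142$ are simple, and the separable permutations are counted by the large Schr\"oder numbers~\cite{Wes95}. For this class take $b=8$. Then $|\cC_8|=8558$ and $8!\cdot8558>2^{28}$, so the bound is at least $2^{7h/2}=(8^h)^{7/6}=\Omega(n^{7/6})$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} determines the label length for clique-width up to a constant factor. For twin-width $t$, it shows that the coefficient of $\log n$ grows at least linearly in $t$, while the scheme of~\cite{BGK22} has a doubly exponential coefficient. We do not know the correct dependence. We also do not know the exponent for cographs, which lies between $1+1/1620$ and $2$ by Theorem~\ref{thm:cographs} and Example~\ref{ex:cographs}. We have not tried to optimize the lower bound.

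Our counter-examples contain large complete bipartite subgraphs. This is what allows one vertex to take part in all levels of the construction. The restriction of Conjecture~\ref{conj:tww} to families that exclude a fixed complete bipartite subgraph is not decided by our results. It lies between the positive result for minor-closed families~\cite{DGJ26} and the negative result for sparse small families~\cite{BDS24}. We ask, in particular, whether graphs of bounded degree and bounded twin-width have near-linear universal graphs.

\end{document}
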